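\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\fr{\operatorname{Fr}}
\def\fix{\operatorname{Fix}}
\def\acfa{\operatorname{ACFA}}
\def\acf{\operatorname{ACF}}
\def\tp{\operatorname{tp}}
\def\qftp{\operatorname{qftp}}
\def\qf{{\operatorname{qf}}}
\def\alg{{\operatorname{alg}}}
\def\perf{{\operatorname{perf}}}
\def\aut{\operatorname{Aut}}
\def\bir{\operatorname{Bir}}
\def\gal{\operatorname{Gal}}
\def\loc{\operatorname{loc}}
\def\ev{\operatorname{ev}}
\def\id{\operatorname{id}}
\def\trdeg{\operatorname{trdeg}}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\W{\mathcal W}
\def\O{\mathcal O}
\def\VV{\mathbb V}
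\def\LL{\mathbb L}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\dto{\dashrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Binding groups for difference equations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The binding group theorem of Kamensky and Moosa, for rational types internal to the fixed field in $\acfa_0$, is extended to all quantifier-free types that are isotrivial relative to an arbitrary quantifier-free definable set, in every characteristic. Its geometric form is extended likewise. For the Frobenius-twisted fixed fields, taken one at a time or all together, quantifier-free internality suffices. For a union of two fixed fields it does not. For a rational type and one fixed field, the binding group is definable exactly when the type is almost internal. As an application, isotrivial $\sigma$-varieties over an algebraically closed field $k$ are shown to be translations by algebraic groups defined over the fixed field of $k$, unless that fixed field is real closed, in which case there are always counterexamples.
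\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field, of any characteristic, and $\sigma$ an automorphism of $k$. A \emph{rational $\sigma$-variety} $\VV=(V,\phi)$ consists of an irreducible variety $V$ and a dominant rational map $\phi:V\dto V^\sigma$, both over $k$. It is the geometric form of the equation $\sigma(x)=\phi(x)$. An irreducible subvariety $X\subseteq V$ over $k$ is \emph{invariant} if it meets the domain of $\phi$ and is mapped dominantly to $X^\sigma$.

Kamensky and Moosa~\cite{KM} attach to $\VV$ a group of birational transformations that records its relations with the trivial dynamics $\LL=(\AA^1,\id)$. For isotrivial $\VV$ in characteristic zero, they prove that this group is algebraic, and that it yields a quantifier-free definable binding group for the generic type of $\VV$ \cite[Theorems 1.4 and 1.6]{KM}. They leave open the theory in positive characteristic, where there are many fixed fields \cite[\S1.2]{KM}. We supply that theory here. We also allow any family of equations in place of $\LL$, and equations that are not of the form $\sigma(x)=\phi(x)$.

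\begin{definition}\label{def:iso}
Let $\W$ be a family of rational $\sigma$-varieties over $k$. We call $\VV$ \emph{almost $\W$-isotrivial} if there are a rational $\sigma$-variety $Z$, a finite product $W$ of members of $\W$, and an invariant subvariety
\[X\subseteq V\times Z\times W\]
such that $X\to V\times Z$ is dominant and $X\to Z\times W$ is generically finite onto its image. If both projections can be taken birational onto their images, then $\VV$ is \emph{$\W$-isotrivial}.
\end{definition}

Thus \emph{isotrivial} in the sense of~\cite{KM} means $\LL$-isotrivial. For a different example, $\sigma(x)=ux^2$ is isotrivial relative to $\sigma(y)=y^2$, as one sees by dividing two solutions.

\begin{definition}\label{def:bir}
Let $\I$ be the set of invariant subvarieties of the products $V^r\times W$, with $r\geq1$ and $W$ a finite product of members of $\W$, that dominate each factor $V$. For a field $K\supseteq k$, let $\bir_K(\VV/\W)$ be the group of birational transformations of $V_K$ that preserve every member of $\I$, when acting diagonally on $V^r$ and trivially on $W$.
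\end{definition}

\begin{theorem}\label{thm:geo}
If $\VV$ is almost $\W$-isotrivial, then there is an algebraic group $G$ over $k$ with a rational action on $V$ that identifies $G(K)$ with $\bir_K(\VV/\W)$ for every field $K\supseteq k$.
\end{theorem}

For the model-theoretic formulation, fix a large saturated model $(\U,\sigma)\models\acfa$ extending $k$. For $K,A\subseteq\U$ we write $K\gen A$ for the \emph{perfect inversive} difference field that they generate. A set $\C$ of finite tuples is \emph{qf-invariant} if membership in $\C$ depends only on the quantifier-free type over $k$. Any union of quantifier-free $k$-definable sets is an example.

\begin{definition}\label{def:types}
Let $\C$ be qf-invariant, and let $q$ be a complete quantifier-free type over $k$ in finitely many variables. The \emph{binding group} $\aut_\qf(q/\C)$ consists of the permutations of $q(\U)$ that preserve all quantifier-free formulas with parameters from $k$ and $\C$. In the following, $K\supseteq k$ ranges over difference fields independent from $a$ over $k$, and $c$ over finite sequences from $\C$. The type $q$ is
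\begin{itemize}
\item \emph{$\C$-isotrivial} if $K\gen a=K\gen c$ for some $a\models q$ and some $K,c$;
\item \emph{qf-internal to $\C$} if every $a\models q$ lies in some $K\gen c$;
\item \emph{almost internal to $\C$} if some $a\models q$ lies in some $K\gen c^\alg$.
\end{itemize}
\end{definition}

Each condition implies the next. We write $\VV^\sharp$ for the set of solutions of $\sigma(x)=\phi(x)$ in $\U$. The Zariski generic solutions realise one quantifier-free type, the \emph{generic type} of $\VV$, and such types are called \emph{rational}. In our main theorem $q$ need not be rational, or even of finite dimension.

\begin{theorem}\label{thm:main}
Suppose $q$ is $\C$-isotrivial. Then there exist, over $k$, an algebraic group $G$ acting faithfully and regularly on an irreducible variety $V_0$, a subgroup $\G\leq G(\U)$ defined by difference equations, and a relatively quantifier-free definable injection $\iota:q(\U)\to V_0(\U)$ that identifies the action of $\aut_\qf(q/\C)$ on $q(\U)$ with the action of $\G$ on $\iota(q(\U))$. Each $\iota(a)$ is Zariski generic in $V_0$, and $k(a)\subseteq k(\iota(a))\subseteq k\gen a$.

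Suppose moreover that $q$ is the generic type of a $\W$-isotrivial $(V,\phi)$, and that $\C=\bigcup_{W\in\W}W^\sharp$. Then one can take $\iota$ birational, $G$ the group of Theorem~\ref{thm:geo}, and
\[\G=\{w\in G(\U):\sigma(w)=\rho(w)\}.\]
Here $\rho:G\to G^\sigma$ is a homomorphism of algebraic groups with finite kernel, and is an isomorphism if $\phi$ is birational.
\end{theorem}

One would like to replace ``$\C$-isotrivial'' by ``qf-internal to $\C$''. This can be done in the cases asked about in~\cite{KM}, but not in general. Let $\fr$ be the Frobenius automorphism, or the identity in characteristic zero. A \emph{fixed field} is a field $\fix(\tau)$ where $\tau=\sigma^n\fr^{-m}$, $n\geq1$ and $m\in\mathbb Z$.

\begin{theorem}\label{thm:fixed}
\begin{itemize}
\item[(a)] If $\C$ is one fixed field, or the union of all fixed fields, then the conclusion of the first paragraph of Theorem~\ref{thm:main} holds for every $q$ that is qf-internal to $\C$.
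\item[(b)] In every odd characteristic there is a rational type, qf-internal to $\C=\fix(\sigma)\cup\fix(\sigma\fr^{-1})$, on whose realisations the action of the binding group is not relatively quantifier-free definable, even with parameters.
\end{itemize}
\end{theorem}

For rational types and one fixed field we obtain a necessary and sufficient condition. If $m\geq0$ then $\fix(\tau)$ is identified with $\LL_\tau^\sharp$, where $\LL_\tau$ is $\AA^n$ with the map $(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,\fr^m x_1)$.

\begin{theorem}\label{thm:converse}
Let $q$ be the generic type of $\VV$, and $C=\fix(\tau)$ with $m\geq0$. The following are equivalent:
\begin{itemize}
\item[(i)] $q$ is almost internal to $C$;
\item[(ii)] some purely inseparable equivariant cover of $\VV$ is $\LL_\tau$-isotrivial;
\item[(iii)] $q$ is qf-internal to $C$;
\item[(iv)] $\aut_\qf(q/C)$ and its action are quantifier-free definable over $k$, as in Theorem~\ref{thm:main};
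\item[(v)] $\aut_\qf(q/C)$ is isomorphic to some group definable in $\U$.
\end{itemize}
If $m=0$, the cover in \textup{(ii)} can be taken to be $\VV$ itself.
\end{theorem}

In particular, both main theorems of~\cite{KM} hold as stated in every characteristic.

Binding groups go back to Zilber, Poizat and Hrushovski; see~\cite{Poizat,Hr}. In $\acfa$ they appear in~\cite[\S5]{CH}, and Kamensky~\cite{Kam} developed the quantifier-free version for definable sets. The sequel~\cite{KM2} to~\cite{KM} applies the binding group, again in characteristic zero. From~\cite{KM} we take the idea of expressing an automorphism as one trivialisation followed by the inverse of another. We do not, however, construct the group from a canonical family of trivialisations. We show instead that the binding group preserves a finitely generated field and acts on it with bounded degree, and we then use noetherianity of the difference topology. No property of fixed fields enters this argument.

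\subsection{Applications}
The first application gives the shape of all isotrivial $\sigma$-varieties and of their binding groups. Put $k_0=k\cap\fix(\sigma)$. Call $\VV$ \emph{translational} if it is birationally equivalent to $(Y_k,\,y\mapsto h\cdot y)$, where $H\times Y\to Y$ is an algebraic group action defined over $k_0$ and $h\in H(k)$.

\begin{theorem}[Appearing as Theorem~\ref{thm:trans} below]
If $k_0$ is not real closed, then $\VV$ is isotrivial if and only if it is translational. One can then arrange that $G=H_k$ and that $\rho$ is conjugation by $h$. If $k_0$ is real closed, then some isotrivial $\sigma$-variety over $k$ is not translational.
\end{theorem}

For $\sigma=\id$ in characteristic zero see \cite[Corollary A]{BMS} and \cite[Theorem 5.1]{KM}. Chatzidakis and Hrushovski \cite[\S1.13]{CH1} announced a nonautonomous reduction to translation varieties for pseudofinite $k_0$, and pointed to Galois cohomology as the difficulty over other fields.

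The second application extends \cite[Theorem 5.7]{KM}. It uses the recent proof of the Borovik--Cherlin conjecture for $\acf$ by Karhum\"aki and Ramsey~\cite{KR}.

\begin{theorem}[Part of Theorem~\ref{thm:bound} below]
In any characteristic, if some cartesian power of $\VV$ has a nonconstant invariant rational function then so does $\VV^{\dim V+3}$. The exponent is optimal.
\end{theorem}

\subsection{Plan of the paper}
After the conventions below, Section~\ref{sec:acfa} treats canonical bases and fixed fields. Section~\ref{sec:dyn} translates between types and $\sigma$-varieties and proves Theorem~\ref{thm:geo}. Theorems~\ref{thm:main}--\ref{thm:converse} are proved in Section~\ref{sec:bg}, and the applications in Section~\ref{sec:app}.

\subsection{Algebraic geometric conventions}
Algebraic groups are smooth, but need not be connected. We identify varieties with their $\U$-points and write $\bir(V)=\bir_\U(V)$. Statements about arbitrary fields $K\supseteq k$ reduce to finitely generated ones, which embed in $\U$.

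Having fixed projective models, we identify a birational map $\delta$ with the point of the Hilbert scheme given by its graph. The field $k(\delta)$ generated by this point is the least field of definition of $\delta$ containing $k$. A set of birational maps is \emph{bounded} if it involves finitely many Hilbert polynomials. It is \emph{constructible} if it is also a constructible subset of the Hilbert scheme. We use two standard facts: being the graph of a birational map is a constructible condition, and the irreducible components of the closures of the members of a constructible family have finitely many Hilbert polynomials. It follows that composition and inversion preserve boundedness and are $\acf$-definable on constructible sets, and that the choice of models is immaterial.

The next lemma is a form of Weil's theorems~\cite{Weil}; compare~\cite{BF,RUS,Yang}. We include a proof because we need to control imperfect fields of definition.

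\begin{lemma}\label{lem:weil}
Let $V$ be an irreducible variety over $k$.
\begin{itemize}
\item[(a)] Every bounded subgroup of $\bir(V)$ lies in a least constructible subgroup.
\item[(b)] Let $B\leq\bir(V)$ be an intersection of $k$-constructible sets. Then $B$ is constructible, and there is an algebraic group $G$ over $k$ with a rational action on $V$ identifying $G(K)$ with $B\cap\bir_K(V)$ for all $K\supseteq k$.
\item[(c)] This $G$ acts regularly on some birational model of $V$ over $k$. For large $n$, a generic point of the $n$th power of that model has trivial stabiliser in $G(\U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $D$ be a constructible set of least Morley rank and degree containing the given group $\Gamma$. The $\delta$ for which $\delta D\triangle D$ has smaller rank than $D$ form a group. It lies in $DD^{-1}$, it is constructible since rank is definable, and it contains $\Gamma$ by the choice of $D$. Now use the descending chain condition.

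(b) Type-definable groups in $\acf$ are definable~\cite{Poizat}, so $B$ is constructible. Products and inverses are defined over the field generated by their arguments. So Weil's theorem gives a connected algebraic group $G^0$ and a $k$-definable isomorphism $w\mapsto\theta_w$ from $G^0$ to the connected component $B^0$, with $k(w)=k(\theta_w)$ for generic $w$. For arbitrary $w$, take $v$ generic over $w$. Then $\theta_w=\theta_{wv}\theta_v^{-1}$ is rational over $k(w,v)\cap k(w)^\perf=k(w)$. By symmetry, $k(w)=k(\theta_w)$ for all $w$.

The cosets of $B^0$ have representatives over $k$. Conjugation by these preserves fields of definition, and so induces algebraic automorphisms of $G^0$. Transporting the variety structure to the cosets gives $G$, still with $k(w)=k(\theta_w)$. The generic points of the components of $G$ define a rational map $G\times V\dto V$. It specialises to $\theta_w$ for $w$ in a dense open set, and hence, on translating by $G^0(k)$, for all $w$.

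(c) The first assertion is the regularisation theorem: a rational action of a smooth algebraic group, over any field, is birational to a regular one~\cite{Weil,Brion}. The stabilisers of longer and longer generic tuples form a descending chain of closed subgroups. Its final value fixes a point generic over its field of definition, and so is trivial.
\end{proof}

\section{Quantifier-free types in $\acfa$}\label{sec:acfa}

\noindent
We use the basic theory of $\acfa$ from~\cite{CH,CHP}. A \emph{$\sigma$-field} is a perfect inversive difference subfield of $\U$ containing $k$. From now on $K$ denotes a small $\sigma$-field. The group $\aut(\U/k)$ consists of difference field automorphisms, and it fixes only the elements of $k$. Hence a Zariski closed or constructible set that is invariant under it is defined over $k$.

Independence over $k$ is linear disjointness of the $\sigma$-fields generated. So a quantifier-free type $q$ over $k$ has a unique nonforking extension $q|K$, and well-defined Morley powers $q^{(n)}$. Zero sets of difference polynomials are the closed sets of the \emph{$\sigma$-topology}, which is noetherian~\cite[3.8.V]{Cohn}. Its constructible sets are the quantifier-free definable sets.

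\subsection{Canonical bases}
The following standard argument also appears in \cite[\S2.4]{KM}.

\begin{lemma}\label{lem:morley}
Let $a\models q|K$, and let $c$ be a tuple from a qf-invariant set $\C$. For all large $n$ there is $e=(b,d)$, independent from $a$ over $k$, with $b\models q^{(n)}$ and $d$ from $\C$, such that whichever of the relations
\[a\in K(c)^\alg,\qquad K(a)=K(c),\qquad K\gen a=K\gen c\]
hold remain true with $k(e)$ in place of $K$.
\end{lemma}

\begin{proof}
We may assume $K$ algebraically closed. Let $e$ list $n$ realisations of $\tp(ac/K)$ which, together with $a$, are independent over $K$.

For a finite tuple $x$, let $K_0$ be the least field of definition of $\loc(x/K)$. Then $K_0$ lies in the field generated by sufficiently many independent generic points of this locus. Indeed, the polynomials of bounded degree vanishing on the locus are those vanishing at these points, and this is a linear system in the coefficients. Moreover $K_0(x)$ is linearly disjoint from $K$ over $K_0$. So for $y,z$ from $K_0(x)$, a relation $y\in K(z)$ or $y\in K(z)^\alg$ holds already over $K_0$. Apply this to $x=(a,c)$ for the first two relations, and to $x=(\sigma^ia,\sigma^ic)_{|i|\leq j}$ with $j$ large for the third.
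\end{proof}

\subsection{Internality to the fixed fields}
Let $\tau=\sigma^n\fr^{-m}$. Applying $\tau$ to a shortest linear relation gives the familiar fact that
\begin{equation}\label{eq:ld}
\text{if $\tau(L)\subseteq L$, then $L$ and $\fix(\tau)$ are linearly disjoint over $L\cap\fix(\tau)$}
\end{equation}
for any subfield $L$ of $\U$. Also, if fields $L$ and $F$ are linearly disjoint over $L\cap F$, then
\begin{equation}\label{eq:gen}
K\subseteq L\subseteq KF\quad\Longrightarrow\quad L=K(L\cap F),
\end{equation}
because $L$ and $KF$ are linearly disjoint over $K(L\cap F)$. Taking $L=K\gen a$ gives the following observation from \cite[1.8]{CH2}.

\begin{lemma}\label{lem:one}
If $a\models q|K$ and $a\in K(\fix(\tau))$, then $q$ is $\fix(\tau)$-isotrivial.\qed
\end{lemma}

Here is the counterpart for all fixed fields at once.

\begin{proposition}\label{prop:all}
Let $F$ be the field generated over $k$ by all the fixed fields. Every $\sigma$-field $L$ is linearly disjoint from $F$ over $L\cap F$, and the set of finite tuples from $F$ is qf-invariant.
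\end{proposition}

\begin{proof}
For $\lambda\in\mathbb Q$ let $C_\lambda$ be the union of the fields $\fix(\sigma^n\fr^{-m})$ with $m/n=\lambda$. (In characteristic zero use only $\lambda=0$.) This is an algebraically closed field. By~\eqref{eq:ld} it is linearly disjoint from $L$ over $L\cap C_\lambda$, so $L^\alg\cap C_\lambda=(L\cap C_\lambda)^\alg$.

We claim that $(LC_\lambda)^\alg\cap C_\mu\subseteq L^\alg$ for $\mu\neq\lambda$. We may assume $L$ algebraically closed, and by the last sentence it suffices to consider $u\in LC_\lambda\cap C_\mu$. Choose $n$ so that $\sigma^nu=\fr^{n\mu}u$ and $u\in L(c)$, with $c$ a finite tuple fixed by $\tau=\sigma^n\fr^{-n\lambda}$. The finitely generated extension $L(c)$ of $L$ contains $\tau^iu=\fr^{in(\mu-\lambda)}u$ for all $i\in\mathbb Z$. So $u\in L$, proving the claim.

Let $F_L$ be generated over $k$ by the fields $(L\cap C_\lambda)^\alg$. For distinct $\lambda_1,\dots,\lambda_i,\mu$, repeated use of the claim and~\eqref{eq:ld} shows that $L^\alg C_{\lambda_1}\cdots C_{\lambda_i}$ is linearly disjoint from $C_\mu$ over $L^\alg\cap C_\mu\subseteq F_L$. Adjoining the $C_\lambda$ one at a time, we find that $L^\alg$ is linearly disjoint from $F$ over $F_L$. Next, $F_L$ is Galois over the subfield of $L$ generated by $k$ and the $L\cap C_\lambda$. So $L$ is linearly disjoint from $F_L$ over $L\cap F_L$. Thus $L$ is linearly disjoint from $F$ over $L\cap F_L$, which must equal $L\cap F$.

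Finally, an isomorphism $L\to L'$ of $\sigma$-fields over $k$ takes $L\cap C_\lambda$ to $L'\cap C_\lambda$. Any field isomorphism $L^\alg\to L'^{\,\alg}$ extending it therefore takes $F_L$ to $F_{L'}$. So it takes $L\cap F$ to $L'\cap F$.
\end{proof}

The last result of this section is close to the analysis of finite $\sigma$-stable extensions in~\cite{CH,CHP}. We give a direct proof.

\begin{proposition}\label{prop:almost}
If $q$ is rational and almost internal to $C=\fix(\tau)$, then $a\in K(C)$ for some $K$ and some $a\models q|K$.
\end{proposition}

\begin{proof}
Take $K$ algebraically closed and $a\models q|K$ with $a\in K(t)^\alg$, where $t$ is a tuple from $C$ algebraically independent over $K$. Let $E$ be the separable closure of $K(t)$ in $K(a,t)^\perf$. It is finite over $K(t)$, and $a\in E^\perf$. As $q$ is rational, $\tau(E)\subseteq E$.

Let $R_j$ be the set of $u\in E$ satisfying some equation $u^r+\sum_{i=1}^r s_iu^{r-i}=0$ with $s_i\in K[t]$ and $\deg s_i\leq ij$. For an indeterminate $z$, the ring $\bigoplus_jR_jz^j$ is the integral closure of $K[z,zt]$ in $E(z)$, so it is a finite graded module over $K[z,zt]$. Each $R_j$ is therefore a finite-dimensional $K$-space, and $\tau(R_j)\subseteq R_j$. Choose $j$ so that $R_j$ generates $E$ over $K$, and let $u$ be a basis, written as a column. Then $\tau(u)=Au$ for an invertible matrix $A$ over $K$.

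Let $P_0,\dots,P_{n-1}$ be generic matrices of the same size. Extend $\sigma$ to $K(P_0,\dots,P_{n-1})^\perf$ by $P_i\mapsto P_{i+1}$ for $i<n-1$ and $P_{n-1}\mapsto\fr^m(AP_0)$. Embed this field in $\U$ over $K$, independently from $a$. Then $\tau(P_0)=AP_0$, so $P_0^{-1}u$ has entries in $C$. Hence $a$ lies in the perfect field $K\gen{P_0}(C)$.
\end{proof}

\section{Algebraic dynamics}\label{sec:dyn}

\noindent
Let $q$ be the generic type of $\VV$, and let $\C=\bigcup_{W\in\W}W^\sharp$. If $\bar a$ is a tuple of realisations of $q$ and $c$ is a tuple from $\C$, then $\loc(\bar a,c/k)\in\I$. Conversely, every $X\in\I$ is a rational $\sigma$-variety, and so has points of this form that are Zariski generic over any given small field.

A transformation $\delta$ preserves $X\in\I$ exactly when it sends a point of $X$ generic over $k(\delta)$ into $X$. The image is then generic too. On a $k$-constructible set of transformations this condition is $k$-constructible, by definability of types in $\acf$.

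\subsection{Isotriviality}
If $X$ is as in Definition~\ref{def:iso} and $(a,z,c)$ realises its generic type, then $a\models q|k\gen z$. Together with Lemma~\ref{lem:morley} this gives a dictionary. The $\sigma$-variety $\VV$ is almost $\W$-isotrivial if and only if $a\in K(c)^\alg$ for some $K$, some $a\models q|K$ and some $c$ from $\C$. It is $\W$-isotrivial if and only if one can have $K(a)=K(c)$. For the reverse implications take $X=\loc(a,e,c/k)$.

\begin{proposition}\label{prop:cover}
Let $\tau=\sigma^n\fr^{-m}$ with $m\geq0$, and suppose $q$ is almost internal to $\fix(\tau)$. Then $\VV$ has an $\LL_\tau$-isotrivial purely inseparable equivariant cover, equal to $\VV$ if $m=0$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:almost} gives $a\models q|K$ with $a\in K(c)$, for a finite tuple $c$ fixed by $\tau$. Put $M=k(\tau^ia:i\geq0)$. Then $k(a)\subseteq M\subseteq k(a)^\perf$, with $M=k(a)$ if $m=0$, and $M$ is closed under $\sigma$ and $\tau$. As $KM\subseteq K(c)$ and $M$ is linearly disjoint from $K$ over $k$, the field $M$ is finitely generated over $k$. So it is the function field of a purely inseparable equivariant cover. By~\eqref{eq:ld} and~\eqref{eq:gen}, $KM=K(c')$ with $c'$ fixed by $\tau$. Since $KM$ is closed under $\sigma$, it is also generated over $K$ by $(c',\dots,\sigma^{n-1}c')$, which is a tuple from $\LL_\tau^\sharp$.
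\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}
By Lemma~\ref{lem:weil}(b) it suffices to show that $\bir_\U(\VV/\W)$ is bounded. Lemma~\ref{lem:morley} gives $(a,b)\models q^{(n+1)}$ and $z$ from $\C$ with $a\in k(b,z)^\alg$. Let $X=\loc(a,b,z/k)\in\I$ and $s=\dim X-(n+1)\dim V$. Choose a dense open $X^\circ\subseteq X$ over $k$ and an integer $\ell$ such that the fibres $X^\circ_{x,u}$ over points $(x,u)\in V\times V^n$ have dimension at most $s$, and the map forgetting the first coordinate has fibres of size at most $\ell$ on $X^\circ$. Consider the constructible family
\[R_{u,u'}=\{(x,x')\in V^2:\dim(X^\circ_{x,u}\cap X^\circ_{x',u'})=s\},\qquad u,u'\in V^n.\]
Each $x$ is related by $R_{u,u'}$ to finitely many $x'$. Otherwise, for $\ell+1$ values of $x'$ the sets $X^\circ_{x',u'}$ would contain dense open subsets of one component of $X^\circ_{x,u}$. They would then have a common point, contrary to the choice of $\ell$. Thus $\dim R_{u,u'}\leq\dim V$.

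Given $\delta\in\bir_\U(\VV/\W)$, take $(a,b,z)$ now generic in $X$ over $k(\delta)$. Then $(\delta a,\delta b,z)$ is also generic in $X$, and $z$ has transcendence degree $s$ over $k(\delta,a,b)$. So $(a,\delta a)\in R_{b,\delta b}$. As $a$ is generic over $k(\delta,b)$, the graph of $\delta$ is an irreducible component of the closure of $R_{b,\delta b}$. This proves boundedness.\qed

\section{The binding group theorems}\label{sec:bg}

\noindent
Fix a qf-invariant $\C$ and a $\C$-isotrivial type $q$. Put
\[F=k\gen\C,\qquad N=F\gen{q(\U)},\qquad\Gamma=\aut_\qf(q/\C).\]
Restriction to $q(\U)$ identifies $\Gamma$ with the group of difference field automorphisms of $N$ over $F$. The group $\aut(\U/k)$ preserves $F$ and $N$, and so acts on $\Gamma$ by conjugation.

Let $r=\qftp(e/k)$, where $e=(b,d)$ is given by Lemma~\ref{lem:morley} and $b\models q^{(n)}$. All independent pairs $e\models r$, $a\models q$ have the same quantifier-free type over $k$. So there are tuples $f,g$ of quotients of polynomials over $k$, in finitely many transforms $\sigma^i\fr^j$ ($i,j\in\mathbb Z$) of their variables, such that
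\begin{equation}\label{eq:fg}
g(e,a)\text{ is a tuple from }\C\quad\text{and}\quad f(e,g(e,a))=a
\end{equation}
for all $e\models r$ and $a\models q|k\gen e$, with no denominator vanishing. Here we have used that $\C$ is qf-invariant.

\begin{lemma}\label{lem:orbit}
We have $N=F\gen e$ for every $e\models r$. Let $Z_e$ be the zero set of all difference polynomials over $F$ that vanish at $e$. If $Z_e$ is minimal among these sets as $e$ ranges over $r(\U)$, then $\Gamma e=r(\U)\cap Z_e$.
\end{lemma}

\begin{proof}
Given $a\models q$, choose $e'=(b',d')\models r$ independent from $(e,a)$. By~\eqref{eq:fg}, $a\in F\gen{b'}$ and each entry of $b'$ lies in $F\gen e$. So $N=F\gen e$.

Clearly $\Gamma e\subseteq r(\U)\cap Z_e$. If $e'\in r(\U)\cap Z_e$, then $Z_{e'}\subseteq Z_e$, so $Z_{e'}=Z_e$. Thus $e\mapsto e'$ extends to an $F$-isomorphism $F\gen e\to F\gen{e'}$, and this is an element of $\Gamma$.
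\end{proof}

Call such an $e$ \emph{minimal}. Minimal realisations exist by noetherianity, and $\aut(\U/k)$ permutes them.

\subsection{Passing to a function field}
Let $M=k\gen x$ be an abstract copy of $k\gen a$, where $a\models q$. Let $\Omega$ be the fraction field of $\U\otimes_kM$, a perfect inversive difference field. Every $a\models q$ gives a homomorphism of difference $\U$-algebras
\[\ev_a:\U\otimes_kM\to\U,\qquad x\mapsto a.\]
It extends to the localisation $\O_a\subseteq\Omega$ at its kernel, which is closed under $\sigma^{\pm1}$ and $\fr^{\pm1}$. If $a\models q|K$, then $\ev_a$ restricts to an isomorphism $K\gen x\to K\gen a$.

\begin{lemma}\label{lem:star}
There is an injective antihomomorphism $\alpha\mapsto\alpha^*$ from $\Gamma$ to the group of difference field automorphisms of $\Omega$ over $\U$ such that:
\begin{itemize}
\item[(a)] $\alpha^*x=f(\alpha e,g(e,x))$ for every $e\models r$;
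\item[(b)] for every $a\models q$ and $u\in M$, we have $\alpha^*u\in\O_a$ and $\ev_a(\alpha^*u)=\ev_{\alpha a}(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $e\models r$. Applying $\alpha$ to~\eqref{eq:fg} shows that $h=f(\alpha e,g(e,x))$ is defined, and that $h\in\O_a$ and $\ev_a(h)=\alpha a$ whenever $a\models q|k\gen e$.

Let $P$ be a difference polynomial over $\U$. If $P(x)=0$, then $P$ vanishes on $q(\U)$, and evaluating at a sufficiently independent $a$ gives $P(h)=0$. Conversely, if $P(h)=0$, then $P(\alpha a)=0$ for all $a\models q|k\gen e$. These $\alpha a$ are all the realisations of $q|k\gen{\alpha e}$. Some of them are independent from the coefficients of $P$, so $P(x)=0$. Hence $x\mapsto h$ defines an endomorphism $\alpha^*$ of $\Omega$ over $\U$.

For large $K$ and $a\models q|K$ we now have $\ev_a(\alpha^*x)=\alpha a$ and $\alpha a\models q|K$. This characterises $\alpha^*$ without reference to $e$ or $r$, and gives $(\alpha\beta)^*=\beta^*\alpha^*$. So $\alpha^*$ is an automorphism. If it is the identity, then $\alpha$ fixes every sufficiently independent $e'\models r$, and $\alpha=\id$ by Lemma~\ref{lem:orbit}.

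For (b), choose $e$ independent from $a$, so that the assertion holds for the coordinates of $x$. Any $u\in M$ is a quotient of polynomials over $k$ in transforms of $x$. The denominator does not vanish at $\alpha a\models q$, so its image under $\alpha^*$ is a unit of $\O_a$. The assertion follows for $u$.
\end{proof}

Let $\Omega_0$ be the field generated over $\U$ by all the $\alpha^*x$, with no closure under $\sigma$. It is $\Gamma$-stable. Put $M_0=\Omega_0\cap M$, and note that $x\in M_0$.

\begin{proposition}\label{prop:bounded}
There is an irreducible variety $V_0$ over $k$ with $M_0=k(V_0)$ and $\Omega_0=\U(V_0)$. The resulting homomorphism $\Gamma\to\bir(V_0)$ is injective, and its image is bounded and $\aut(\U/k)$-invariant.
\end{proposition}

\begin{proof}
Fix $e\models r$. Let $\Omega_1$ be generated over $\U$ by the finitely many transforms of $g(e,x)$ that occur in $f(\,\cdot\,,g(e,x))$. Then $\Omega_0\subseteq\Omega_1$ by Lemma~\ref{lem:star}(a), so $\Omega_0$ is finitely generated over $\U$. Each $\gamma\in\aut(\U/k)$ acts on $\Omega$ as $\gamma\otimes\id$. It sends $\alpha^*x$ to $(\gamma\alpha\gamma^{-1})^*x$, and so preserves $\Omega_0$.

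We show that $\Omega_0=\U(M_0)$. For a finite-dimensional $k$-subspace $T\subseteq M$ and a field $\U\subseteq L\subseteq\Omega$, put
\[\Sigma_T(L)=\{(s,t)\in(\U\otimes_kT)^2:s\otimes t=t\otimes s\text{ in }\Omega\otimes_L\Omega\}.\]
This set is defined by bilinear equations, so it is Zariski closed. A pair with $t\neq0$ belongs to it exactly when $s/t\in L$. Being $\aut(\U/k)$-invariant, $\Sigma_T(\Omega_0)$ is defined over $k$. Its $k$-points are therefore dense in it, and they lie in $\Sigma_T(\U(M_0))$. So $\Sigma_T(\Omega_0)\subseteq\Sigma_T(\U(M_0))$ for all $T$, as required. By linear disjointness $M_0$ is finitely generated over $k$, and this gives $V_0$.

Injectivity holds because $x\in\Omega_0$, and invariance follows from the first paragraph. For boundedness, choose generators $y=(\beta_1^*x,\dots,\beta_s^*x)$ of $\Omega_0$ over $\U$. Then
\[\alpha^*y=\big(f(\beta_i\alpha e,g(e,x))\big)_{i\leq s}.\]
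So $(y,\alpha^*y)$ is a rational map on a fixed model of $\Omega_1$, given by fixed formulas in which only the coefficients depend on $\alpha$. The closure of its image is the graph of $\alpha$ in the coordinates $y$. These graphs are thus closures of members of one constructible family.
\end{proof}

Regard $\Gamma$ as a subgroup of $\bir(V_0)$. The least constructible group containing it is $\aut(\U/k)$-invariant, and hence defined over $k$. By Lemma~\ref{lem:weil} it is an algebraic group $G$ over $k$, and we may assume that $G$ acts regularly on $V_0$. Let $\G\leq G(\U)$ be the image of $\Gamma$. Let $\xi\in V_0(M_0)$ be the tautological point, and put $\iota(a)=\ev_a(\xi)$.

Since $x\in M_0\subseteq M$, we have $k(a)\subseteq k(\iota(a))\subseteq k\gen a$. So $\iota$ is a relatively quantifier-free definable bijection from $q(\U)$ onto the set of realisations of a quantifier-free type, and its inverse is given by a rational map.

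\begin{lemma}\label{lem:equiv}
For all $\alpha\in\Gamma$ and all $a\models q$, we have $\iota(\alpha a)=\alpha\cdot\iota(a)$.
\end{lemma}

\begin{proof}
Both $\alpha^*\xi$ and $\alpha\cdot\xi$ are $\O_a$-points of $V_0$, the first by Lemma~\ref{lem:star}(b) and the second because $\alpha$ acts regularly. They agree as $\Omega$-points, so they are equal, as $V_0$ is separated. Now apply $\ev_a$.
\end{proof}

\subsection{Defining $\G$}

\begin{proposition}\label{prop:closed}
The group $\G$ is defined in $G$ by difference equations over $k$.
\end{proposition}

\begin{proof}
Neither $G$ nor $V_0$ depends on $r$. So we may take $n$ so large that $\iota(b)$ has trivial stabiliser in $G(\U)$ for $b\models q^{(n)}$. Let $e=(b,d)$ be minimal. By Lemmas~\ref{lem:orbit} and~\ref{lem:equiv}, an element $w\in G(\U)$ lies in $\G$ if and only if
\[w\cdot\iota(b)\in\iota(q(\U))^n\quad\text{and}\quad\big(\iota^{-1}(w\cdot\iota(b)),d\big)\in r(\U)\cap Z_e.\]
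So $\G$ is the intersection of a small family of quantifier-free definable sets $D_i$.

The closure $\overline\G$ in the $\sigma$-topology is a group, since translations and inversion are homeomorphisms. Each $D_i$ is constructible in this topology and contains $\G$, so it contains a dense open subset of $\overline\G$. For $w\in\overline\G$, the conditions $v\in D_i$ and $v^{-1}w\in D_i$ are therefore finitely satisfiable. By saturation $w\in\G\G=\G$. So $\G$ is closed.

Finally, $\G$ is $\aut(\U/k)$-invariant. In an affine chart over $k$, the difference polynomials of bounded order and degree that vanish on $\G$ form an invariant finite-dimensional space. Such a space has a basis over $k$.
\end{proof}

This proves the first paragraph of Theorem~\ref{thm:main}. We record that the orbits are large.

\begin{lemma}\label{lem:large}
If $\bar a$ is a finite tuple from $q(\U)$, then $\dim G\cdot\iota(\bar a)\geq\trdeg(F(\iota(\bar a))/F)$.
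\end{lemma}

\begin{proof}
Let $e$ be minimal. Choose a small $\sigma$-field $F_0\subseteq F$ over which $Z_e$ is defined, with $\bar a\in F_0\gen e$. Choose $\gamma\in\aut(\U/F_0)$ with $\gamma\bar a$ independent from $\bar a$ over $F_0$. Then $\gamma e\in r(\U)\cap Z_e=\Gamma e$, so $\gamma\bar a\in\Gamma\bar a$. Thus $G\cdot\iota(\bar a)$, which is defined over $k(\iota(\bar a))$, contains $\iota(\gamma\bar a)$. This point has transcendence degree $\trdeg(F_0(\iota(\bar a))/F_0)$ over $F_0(\iota(\bar a))$.
\end{proof}

\subsection{The rest of Theorem~\ref{thm:main}}
Let $q$ be the generic type of a $\W$-isotrivial $(V,\phi)$. By Lemma~\ref{lem:morley} we may take $f$ and $g$ to be rational maps. Then $\Omega_0=\U(x)$, so $\iota$ is birational and $\Gamma\leq\bir(V)$. Let $G$ now be the group of Theorem~\ref{thm:geo}. Every $X\in\I$ has arbitrarily generic points $(\bar a,c)$ with $\bar a$ from $q(\U)$ and $c$ from $\C$, and $\Gamma$ sends these into $X$. So $\Gamma\leq G$. We take for $V_0$ a model on which $G$ acts regularly; Lemma~\ref{lem:equiv} still applies.

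To construct $\rho$, consider $X=\loc(a,e,g(e,a)/k)\in\I$, with $a,e$ as in~\eqref{eq:fg}. At a generic point of $X$, or of $X^\sigma$, the first and last blocks of coordinates generate the same field over the middle block. Given $\delta\in G$, take $(a,b,d,c)$ generic in $X$ over $k(\delta)$. Writing $\psi$ for the dynamics on the factors from $\W$, both
\[(\phi a,\phi b,\psi d,\psi c)\quad\text{and}\quad(\phi\delta a,\phi\delta b,\psi d,\psi c)\]
are generic in $X^\sigma$. With $L=k(\delta,b,d)$ we get $L(\phi a)=L(\psi c)=L(\phi\delta a)$. As $a$ is generic over $L$, there is a unique $\rho(\delta)\in\bir(V^\sigma)$ with
\[\rho(\delta)\circ\phi=\phi\circ\delta.\]
The dynamics maps each $X'\in\I$ dominantly to $X'^\sigma$. So $\rho(\delta)$ preserves each $X'^\sigma$, that is, $\rho(\delta)\in G^\sigma$.

The homomorphism $\rho$ is $\acf$-definable over $k$. Embed $\U(V^\sigma)$ in $\U(V)$ by $\phi^*$. It is then linearly disjoint from $k(\delta)(V)$ over $k(\delta)(V^\sigma)$, so $\rho(\delta)$ is defined over $k(\delta)$. Hence $\rho$ is a morphism of algebraic groups. Its kernel consists of automorphisms of the finite extension $\U(V)/\U(V^\sigma)$, so it is finite. If $\phi$ is birational then $\rho$ is injective, and is therefore surjective, as $G$ and $G^\sigma$ have the same dimension and number of components. In that case $\rho$ preserves fields of definition, so it is an isomorphism.

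If $\delta\in\Gamma$ and $a\models q$ is sufficiently independent, then $\delta a\models q$. So $\delta^\sigma(\phi a)=\sigma(\delta a)=\phi(\delta a)$, whence $\sigma(\delta)=\rho(\delta)$.

Conversely, suppose $\delta\in G$ and $\sigma(\delta)=\rho(\delta)$. Choose a minimal $e=(b,d)$ independent from $\delta$, and put $e'=(\delta b,d)$. Then $e'$ is generic in $\loc(e/k)\in\I$, and $\sigma(\delta b)=\phi(\delta b)$. So $e'\models r$.

We claim that $e'\in Z_e$. The field $F$ is the perfect inversive hull of $k(\C)$, and $r$ is rational. So any difference equation over $F$ is equivalent on $r(\U)$ to an equation $Q(y,c)=0$, with $Q$ an ordinary polynomial over $k$ and $c$ from $\C$. Now $\delta$ is defined at the entries of $b$ and preserves $\loc(e,c/k)\in\I$. So $Q(e,c)=0$ implies $Q(e',c)=0$, proving the claim.

By Lemma~\ref{lem:orbit}, $e'=\alpha e$ for some $\alpha\in\Gamma$. As $\delta$ preserves $X$, we have $\delta a=f(e',g(e,a))=\alpha a$ for sufficiently independent $a\models q$. Thus $\delta=\alpha$.\qed

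\subsection{Proof of Theorem~\ref{thm:fixed}}
(a) For one fixed field, use Lemma~\ref{lem:one} and Theorem~\ref{thm:main}. For the union of all, let $F$ be as in Proposition~\ref{prop:all}, and let $\C'$ be the qf-invariant set of finite tuples from $F$. If $a\models q|K$ and $a\in KF$, then~\eqref{eq:gen} gives $K\gen a=K\gen c$ with $c\in\C'$. So $q$ is $\C'$-isotrivial. Since $\aut_\qf(q/\C')=\aut_\qf(q/\C)$, Theorem~\ref{thm:main} applies.

(b) Let $p$ be odd and $k=\mathbb F_p^\alg$, with $\sigma|_k=\id$. Put $C_1=\fix(\sigma)$, $C_2=\fix(\sigma\fr^{-1})$ and $F=C_1C_2$. Let $q$ be the generic type of
\[\sigma(x)=x,\qquad\sigma(z)=z^px^{(1-p)/2}.\]
For $(x,z)\models q$ let $s^2=x$. Call the realisation \emph{even} if $\sigma(s)=s$, and \emph{odd} if $\sigma(s)=-s$. Both kinds occur among the realisations of $q|K$ for any $K$, because $\sigma$ extends to $K^\alg(s,z)$ in both ways. Fix $\varepsilon\in k$ with $\varepsilon^{p-1}=-1$. Direct computation gives $z/s\in C_2$ in the even case and $\varepsilon z/s\in C_2$ in the odd case.

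Let $s_0\neq0$ satisfy $\sigma(s_0)=-s_0$. Then $s$ or $s/s_0$ lies in $C_1$, so $(x,z)\in F(s_0)$. As $s_0$ can be chosen independent from $(x,z)$, the type $q$ is qf-internal to $C_1\cup C_2$. Moreover $N=F(s_0)$.

An element of the $\sigma$-field $kC_2$ is fixed by some $\sigma^j\fr^{-j}$, so $kC_2\cap\fix(\sigma^2)=k$. By~\eqref{eq:ld} these two fields are linearly disjoint over $k$. Hence $F\cap\fix(\sigma^2)=C_1$, and $s_0\notin F$. The involution of the quadratic extension $N/F$ commutes with $\sigma$, so it belongs to the binding group. It fixes the even realisations and sends each odd $(x,z)$ to $(x,-z)$. Its set of fixed points splits the realisations of $q|K$ for every $K$, and so is not relatively quantifier-free definable over any parameters.\qed

\subsection{Proof of Theorem~\ref{thm:converse}}
Proposition~\ref{prop:cover} gives (i)$\Rightarrow$(ii) and the last assertion. A purely inseparable cover does not change $k\gen a$, so (ii) makes $q$ $C$-isotrivial and implies (iii). Theorem~\ref{thm:fixed}(a) gives (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(v) is trivial.

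Suppose (v) holds and (i) fails. The field $C$ is stably embedded: $\tau$ is an automorphism of $(\U,\sigma)$, so it fixes the code of any definable subset of $C^j$. By \cite[Appendix, Lemma 1]{CH}, for small $A$ the type of a tuple over $A\cup C$ is implied by its restriction to a small set.

Consider elementary maps that are the identity on $k\cup C$ and have domain $A\cup C$, with $A\supseteq k$ small. By saturation, such a map extends to one having any prescribed element in its domain or range. Take $a\models q$ independent from $A$. As (i) fails, $a$ is not algebraic over $A\cup C$, so the map extends to $a$ in at least two ways. By (v), we can list $\aut_\qf(q/C)$ in a sequence of length $|\U|$. A back-and-forth construction of that length now produces an automorphism of $\U$ over $k\cup C$ that differs on $q(\U)$ from every member of the list. Its restriction to $q(\U)$ lies in $\aut_\qf(q/C)$, a contradiction.\qed

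\section{Some applications}\label{sec:app}

\subsection{Translational $\sigma$-varieties}
Put $C=\fix(\sigma)$, $k_0=k\cap C$, $k_1=k_0^\alg$ and $\Delta=\gal(k_1/k_0)$. The field $k_0$ is perfect, $k_1$ is the set of $\sigma$-periodic elements of $k$, and $\sigma$ generates $\Delta$ topologically. If $k_0$ is not real closed, then by Artin--Schreier theory the procyclic group $\Delta$ is torsion-free, and so has cohomological dimension at most one. We use the following theorem of Grothendieck on nonabelian $H^2$.

\begin{fact}[\cite{Springer,FSS}]\label{fact:H2}
Suppose the perfect field $k_0$ has cohomological dimension at most one. Let $H$ be an algebraic group over $k_1$, and let
\[1\to H(k_1)\to E\to\Delta\to1\]
be an extension of topological groups, with $H(k_1)$ discrete. Suppose that elements above $\gamma\in\Delta$ act on $H$ by $\gamma$-semilinear algebraic automorphisms, and that over some open subgroup of $\Delta$ the extension is the split one given by a model of $H$. Then $E\to\Delta$ has a continuous homomorphic section.
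\end{fact}

\begin{theorem}\label{thm:trans}
\begin{itemize}
\item[(a)] Translational $\sigma$-varieties are isotrivial.
\item[(b)] If $k_0$ is not real closed, then every isotrivial $\VV$ is translational. The equivalence with $(Y_k,h)$ can be chosen to carry $G=\bir(\VV/\LL)$ to $H_k$, and $\rho$ to conjugation by $h$.
\item[(c)] If $k_0$ is real closed, then there is an isotrivial $(V,\phi)$ over $k$ such that $V$ is not birational to any variety defined over $k_0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A generic solution $a$ of $\sigma(y)=h\cdot y$ satisfies $\sigma^j(a)=h_j\cdot a$, where $h_j=\sigma^{j-1}(h)\cdots\sigma(h)h$. Taking powers of $\sigma^{-1}h$ in the finite group $(H/H^0)\rtimes\aut(H/H^0)$ shows that $h_j\in H^0$ for some $j\geq1$. The generic type of the map $(w_1,\dots,w_j)\mapsto(w_2,\dots,w_j,h_jw_1)$ on $(H^0)^j$ gives $w\in H^0(\U)$, independent from $a$, with $\sigma^j(w)=h_jw$. Then $w^{-1}\cdot a$ is fixed by $\sigma^j$, so it is algebraic over $C$. Apply Theorem~\ref{thm:converse}.

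(b) Take $K$ algebraically closed, $a\models q|K$ and $c$ from $C$ with $K(a)=K(c)$, where $q$ is the generic type of $\VV$. By~\eqref{eq:ld}, the projective closure $Y'$ of $\loc(c/K)$ is defined over $C$. The birational map $g:V\dto Y'$ with $g(a)=c$ satisfies $g^\sigma\phi=g$. So $\phi$ is birational, and $G^\sigma\phi=\phi G$ by Theorem~\ref{thm:main}. The constructible set $P=gG$ therefore satisfies $\sigma(P)\phi=P$.

For $X\in\I$, the transform $gX$ is the locus over $K$ of a tuple from $C$, so it is defined over $C$. Now $P$ is the set of birational $g':V\dto Y'$ with $g'X=gX$ for all $X\in\I$. Hence $P$ is defined over $k(C)$.

\emph{Specialisation.} Choose a tuple $s^*$ from $C$ such that $Y'$ is defined over $k_0(s^*)$ and $P$ over $k(s^*)$. The variety $S=\loc(s^*/k)$ is defined over $k_0$. Spread $Y'$ and $P$ out to constructible families $(Y_s)_{s\in S}$ over $k_0$ and $(P_s)_{s\in S}$ over $k$. Let $(P'_s)$ be obtained from $(P_s)$ by applying $\sigma$ to the parameters from $k$, so that $\sigma(P_s)=P'_{\sigma s}$. The following conditions are $k$-constructible and hold at $s^*$:
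\begin{itemize}
\item $Y_s$ is irreducible, and $P_s=g_sG$ for some birational $g_s:V\dto Y_s$;
\item $P'_s\phi=P_s$.
\end{itemize}
So they hold wherever some nonzero $u\in k[S]$ does not vanish. Expand $u$ in a basis of $k$ over $k_1$, and let $u_1\in k_1[S]$ be a nonzero coefficient. Choose $s\in S(k_1)$ at which none of the finitely many $\Delta$-conjugates of $u_1$ vanishes. Then the two conditions hold at every point of the finite orbit $\Delta s$.

\emph{Descent.} For $t,t'\in\Delta s$ put $I(t,t')=P_{t'}P_t^{-1}$. This is a nonempty $k$-constructible set of birational maps $Y_t\dto Y_{t'}$, and these sets form a groupoid. The second condition gives $\sigma(I(t,t'))=I(\sigma t,\sigma t')$. So the code of $I(t,t')$ is $\sigma$-periodic, and $I(t,t')$ is defined over $k_1$. It follows that $\gamma(I(t,t'))=I(\gamma t,\gamma t')$ for all $\gamma\in\Delta$.

By Lemma~\ref{lem:weil}(b), applied over $k_1$, the set $H_1=I(s,s)$ is an algebraic group over $k_1$. Let $E$ be the group of pairs $(v,\gamma)$, with $\gamma\in\Delta$ and $v\in I(\gamma s,s)$ defined over $k_1$, under the law
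\[(v,\gamma)(v',\gamma')=(v\circ\gamma(v'),\gamma\gamma').\]
Topologise $E$ by giving the first coordinate the discrete topology. Then $E$ is an extension of $\Delta$ by $H_1(k_1)$ as in Fact~\ref{fact:H2}. Indeed, conjugation by $v$ preserves fields of definition and so is algebraic, and $\gamma\mapsto(\id,\gamma)$ splits $E$ over the stabiliser of $s$.

A continuous section $\gamma\mapsto(v_\gamma,\gamma)$ is a descent datum on the function field $k_1(Y_s)$. So there are a variety $Y$ over $k_0$ and a birational map $j:Y_s\dto Y$ over $k_1$ with $\gamma(j)=jv_\gamma$ for all $\gamma$. The set $Q=jP_s$ satisfies
\[\sigma(Q)\phi=jv_\sigma P'_{\sigma s}\phi=jv_\sigma P_{\sigma s}=jP_s=Q.\]
Hence $H=QQ^{-1}=jH_1j^{-1}$ is $\Delta$-invariant. It descends, with its rational action on $Y$, to $k_0$. By the regularisation theorem over $k_0$ we may assume that the action is regular. Pick $g_0\in Q$ defined over $k$. Then $h=g_0^\sigma\phi g_0^{-1}\in H(k)$, and $g_0$ is an equivalence $(V,\phi)\dto(Y_k,h)$ with $g_0Gg_0^{-1}=H$. It turns $\rho$, which is conjugation by $\phi$, into conjugation by $h$.

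(c) There is a complex curve of genus two that is isomorphic to its complex conjugate but has no real model~\cite{Shimura}. In terms of binary sextics this is a first-order statement about $\mathbb R$, so it holds for $k_0$. Let $V$ be such a curve over $k_1$, and $\phi:V\to V^\sigma$ an isomorphism over $k_1$. The automorphism $\phi^\sigma\phi$ of $V$ has finite order. So the points of $(V,\phi)^\sharp$ are $\sigma$-periodic, and $(V,\phi)$ is isotrivial by Theorem~\ref{thm:converse}. If $V$ were birational over $k$ to a curve defined over $k_0$, it would be isomorphic to the smooth projective model of that curve over $k$, and hence over $k_1$. This contradicts the choice of $V$.
\end{proof}

\begin{corollary}
Suppose $\sigma|_k=\id$ and $\phi$ is birational. Then $\bir(\VV/\LL)$ is an algebraic group of birational transformations over $k$ if and only if $\VV$ is isotrivial.
\end{corollary}

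\begin{proof}
The map $\phi$ belongs to $\bir_k(\VV/\LL)$. If this group is algebraic, regularising its action shows that $\VV$ is translational, hence isotrivial. The converse is Theorem~\ref{thm:geo}.
\end{proof}

\subsection{Bounding nonorthogonality}
Let $C=\fix(\tau)$ be a fixed field. Say that $q^{(\ell)}$ \emph{has an invariant} if $k\gen{\bar a}\cap C\not\subseteq k$ for $\bar a\models q^{(\ell)}$. When $\tau=\sigma$ and $q$ is the generic type of $\VV$, this says that $\VV^\ell$ has a nonconstant invariant rational function.

We use \cite[Theorem 2.9(a) and its corollary]{KR}: in any characteristic, if an algebraic group acts on an irreducible variety $X$ of positive dimension and has a dense orbit on $X^\ell$, then $\ell\leq\dim X+2$. The characteristic zero case is due to Freitag and Moosa~\cite{FM}. Our deduction follows~\cite{FM,KM}, and the example is a projective linear equation of the kind considered in \cite[\S8]{KM2}.

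\begin{theorem}\label{thm:bound}
Let $q=\qftp(a/k)$, with $d=\trdeg(k\gen a/k)$ finite. If some $q^{(\ell)}$ has an invariant, then so does $q^{(d+3)}$. For $\tau=\sigma\fr^{-m}$ and each $d\geq1$, there are $k$ and $q$ for which $d+3$ is the least such exponent.
\end{theorem}

\begin{proof}
Take $\ell$ least, $(a,b)\models q^{(\ell)}$, and $c\in k\gen{a,b}\cap C$ with $c\notin k$. Then $c\notin k\gen b$. Put $L=k\gen a$, and choose a finite tuple $b'$ from $k\gen b$ with $c\in L(b')$. As $L(b')/L$ is regular, the least field of definition of $\loc(b',c/L^\alg)$ is generated by a tuple $t$ from $L$. We have $c\in k(t,b')$, so $t\notin k$.

As in Lemma~\ref{lem:morley}, $t$ is rational in finitely many independent realisations $(b'_i,c_i)$ of $\tp(b',c/L^\alg)$. The sequence $(b'_i)$ is independent from $L$ over $k$. So $q'=\qftp(t/k)$ is $C$-isotrivial by Lemma~\ref{lem:one}. Theorem~\ref{thm:main} gives $G$ acting on $V_0$, with $1\leq\dim V_0\leq d$.

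Suppose $q^{(d+3)}$ has no invariant. Then neither does $q'^{(d+3)}$. By~\eqref{eq:ld}, for $\bar t\models q'^{(d+3)}$ the point $\iota(\bar t)$ is generic in $V_0^{d+3}$ over $k(C)$. By Lemma~\ref{lem:large}, $G$ has a dense orbit on $V_0^{d+3}$, contradicting~\cite{KR}.

For sharpness, let $k_*$ be the algebraic closure of the prime field. Choose $A\in\operatorname{PGL}_{d+1}(\U)$ whose transforms $\sigma^iA$ are independent generic points over $k_*$, and put $k=k_*\gen A^\alg$. Let $q$ be the type of a Zariski generic solution of $\sigma(x)=A\cdot\fr^m(x)$ in $\PP^d$. The coordinates of one solution in the projective frame formed by $d+2$ others are fixed by $\tau$. So $q^{(d+3)}$ has an invariant.

A realisation of $q^{(d+2)}$ is the image of the standard frame under some $P\in\operatorname{PGL}_{d+1}$, generic over $k$, with $\sigma(P)=A\fr^m(P)$. The points $P,\sigma P,\dots,\sigma^jP$ generate the same perfect field over $k_*$ as $P,A,\dots,\sigma^{j-1}A$. So the transforms of $P$ are independent generic points over $k_*$. An element $u\in k\gen P$ is algebraic over $k_*$ and finitely many of these transforms, and for large $i$ the element $\tau^iu$ is algebraic over $k_*$ and a disjoint set of them. So $\tau u=u$ forces $u\in k_*$. Hence $q^{(d+2)}$ has no invariant.
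\end{proof}

\end{document}
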